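\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\begin{document}
\title{An exact stability criterion for thick branes in $F(R,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a thick brane of five-dimensional $F(R,T)$ gravity is stable against all linear perturbations, without assuming that $F$ is separable. We consider kink-like branes with $F_{RR}\neq0$ and positive kinetic terms. We prove that the number of tachyons of the coupled scalar sector equals the Morse index of one explicit Sturm--Liouville problem. One sign of $F_{RR}$ is always unstable, and for the other sign an algebraic inequality guarantees stability and the absence of massless scalars. The criterion settles the stability of the known branes of the model $R+\beta R^2-\alpha T$, and shows that its split branes are unstable. We also give a nonseparable model with an exact instability threshold, and a nonseparable family that is stable in every sector.
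\end{abstract}
\maketitle

\section{Introduction}

A scalar field with a kink profile can replace the thin brane of Randall and Sundrum \cite{RS} by a smooth wall \cite{DFGK,Gremm}. Bazeia, Lob\~ao and Menezes \cite{BLM} constructed such walls in $F(R,T)$ gravity \cite{Harko}, where $R$ is the curvature scalar and $T$ is the trace of the energy-momentum tensor. Their main result is that the transverse traceless perturbations are stable if $F=G(R)+H(T)$. They also found that an $R^2$ term can split the brane. Tensor stability was later established for general $f(R,\phi,X)$ theories \cite{Cui}, which removes the separability assumption in that sector. Further studies of the tensor modes appear in Refs.~\cite{Rosa,EJZ}.

The scalar sector is harder. It is understood when it contains a single field, as in General Relativity \cite{GKKS}, in the theories $R+H(T)$ \cite{Gu}, and for $f(R)$ branes without matter \cite{ZL}. Sharp one-field criteria are also known for compact models \cite{LS}. When $F_{RR}\neq0$, however, the source field mixes with a second scalar, the scalaron. Walls with several scalars are free of tachyons if they follow from a superpotential \cite{AG}. In the general case, George \cite{George} conjectured a way of counting tachyons with matrices of massless solutions.

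The work closest to ours is that of Chen, Gu and Liu \cite{CGL}. They found a decoupled equation for the massless entropy mode of two-field walls and used a determinant test for tachyons, noting that part of this test lacks a rigorous theorem. They then checked numerically that one particular $R^2$ brane is stable. We know of no treatment of the scalar sector for nonseparable $F$, nor for the rest of the $R^2$ family of Ref.~\cite{BLM}.

Here we prove a necessary and sufficient condition for stability in all sectors. It requires neither separability, a superpotential nor reflection symmetry. In Sec.~\ref{sec:gen} we derive the quadratic action, prove the criterion and extract two algebraic tests from it. In Sec.~\ref{sec:exe} we apply it, analytically, to the models of Ref.~\cite{BLM} and to two nonseparable models. Section~\ref{sec:end} discusses the results and their limits.

\section{The problem}\label{sec:gen}

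We use the signature $(-++++)$ and write $R=-{\cal R}$, where ${\cal R}$ is the usual Ricci scalar. Then $R$ is positive in anti-de Sitter space, and $R$, $T$ and $F$ coincide with those of Ref.~\cite{BLM}. The action is
\begin{equation}\label{action}
I=\int d^4x\,dy\sqrt{|g|}\,\Big[-\frac14F(R,T)-\frac12(\partial\phi)^2-V(\phi)\Big],
\qquad T=\frac32(\partial\phi)^2+5V .
\end{equation}
The background is $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ and $\phi=\phi(y)$, smooth on the whole real line, so that $R=20A'^2+8A''$. We define
\begin{equation}
\psi=F_R,\qquad K=1+\frac34F_T,\qquad Y=\phi'^2 .
\end{equation}
The field equations are \cite{BLM}
\begin{subequations}\label{bg}
\begin{align}
KY&=-\frac32\psi A''+\frac12A'\psi'-\frac12\psi'',\label{bga}\\
V-\Big(K-\frac12\Big)Y&=2(A'^2+A'')\psi-\frac F4-2A'\psi'.\label{bgb}
\end{align}
\end{subequations}
They imply the equation for $\phi$ wherever $\phi'\neq0$. The perturbations will also involve
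\begin{equation}\label{bc}
c=KY+\frac94Y^2\Big(F_{TT}-\frac{F_{RT}^2}{F_{RR}}\Big),\qquad
b=2A''+\frac{3YF_{RT}}{4F_{RR}} .
\end{equation}

We make the following assumptions along the background:
\begin{itemize}
\item[(i)] $\phi'\neq0$ and $F_{RR}\neq0$ at every finite $y$;
\item[(ii)] $\psi>0$, $K>0$ and $c>0$;
\item[(iii)] $e^{A}$, $\psi$, $1/\psi$ and $c/(KY)$ are bounded.
\end{itemize}
Condition (i) says that the source is a kink and that the scalaron is present. Condition (ii) gives the kinetic and gradient terms below their healthy signs. Condition (iii) is a mild restriction at infinity, satisfied by all the examples below.

A mode has mass $m$ if its four-dimensional dependence obeys $\Box\equiv\eta^{\mu\nu}\partial_\mu\partial_\nu\to m^2$. We call the brane stable if the spectrum of $m^2$ is real and non-negative in every sector. An exponentially growing Fourier mode has $m^2\neq0$. For such modes the decomposition into tensors, vectors and scalars is unambiguous.

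\subsection{Perturbations}

We replace $F(R,T)$ by $F(\chi,T)+\psi(R-\chi)$, with $\chi$ and $\psi$ independent fields. Their equations give $\chi=R$ and $\psi=F_R$, so the theory is unchanged. As is customary for cosmological perturbations \cite{Mald}, and as in Ref.~\cite{CGL}, we write
\begin{equation}
ds^2=N^2dy^2+\gamma_{\mu\nu}(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy).
\end{equation}
Let ${\cal K}_{\mu\nu}$ and ${\cal R}_4$ be the extrinsic curvature and the Ricci scalar of the slices, and let $\partial_\perp=N^{-1}(\partial_y-N^\mu\partial_\mu)$. Up to a divergence, the Lagrangian is
\begin{align}
{\cal L}&=N\sqrt{|\gamma|}\,\Big[\frac\psi4\big({\cal R}_4+{\cal K}^2-{\cal K}_{\mu\nu}{\cal K}^{\mu\nu}\big)
+\frac12{\cal K}\,\partial_\perp\psi+\frac12\gamma^{\mu\nu}\partial_\mu\psi\,\partial_\nu\ln N+{\cal P}\Big],\label{adm}\\
{\cal P}&=\frac14\big[\psi\chi-F(\chi,T)\big]-\frac12(\partial\phi)^2-V .
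\end{align}

Tensor and vector perturbations leave ${\cal P}$ unchanged. For $\gamma_{\mu\nu}=e^{2A}(\eta_{\mu\nu}+h_{\mu\nu})$, with $h_{\mu\nu}$ transverse and traceless, Eq.~\eqref{adm} gives the known equation \cite{Cui}
\begin{equation}\label{tensor}
-\big(\psi e^{4A}h_{\mu\nu}'\big)'=m^2\psi e^{2A}h_{\mu\nu},
\end{equation}
whose operator is non-negative. The vector part of $\gamma_{\mu\nu}$ can be gauged away. The transverse shift then enters only through $(\partial_{(\mu}N_{\nu)})^2$ and obeys $m^2N^\mu=0$. Hence only the scalar sector can be unstable.

Since $\phi'\ne0$, we can fix the scalar gauge freedom completely by taking
\begin{equation}\label{gauge}
\delta\phi=0,\quad \gamma_{\mu\nu}=e^{2A+2\zeta}\eta_{\mu\nu},\quad N=1+n,\quad
N^\mu=e^{-2A}\eta^{\mu\nu}\partial_\nu u,\quad \delta\psi=s,\quad\delta\chi=\varrho .
\end{equation}
In this gauge $(\partial\phi)^2=Y/N^2$ exactly. We define
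\begin{equation}
w=s'-A's-\psi'n,\qquad {\cal C}=3\psi(\zeta'-A'n)+w,
\end{equation}
and write $\simeq$ for equality up to total derivatives. The second-order terms of Eq.~\eqref{adm} fall into three groups.

The first group has no four-dimensional derivatives. It comes from expanding $e^{4A}\Lambda$, where $\Lambda=(3\psi A'^2+2A'\psi')/N+N{\cal P}$. Let $\Lambda_i$ be the term of order $i$ in $\Lambda$, and let $J=e^{4A}(6\psi A'+2\psi')$. The background equations give
\begin{equation}
4e^{4A}\Lambda_0=J',\qquad e^{4A}\Lambda_1=J\zeta'+\big(2A'e^{4A}s\big)' ,
\end{equation}
so that $e^{4A}(4\zeta\Lambda_1+8\zeta^2\Lambda_0)\simeq-8e^{4A}A's\zeta'$. Direct expansion gives
\begin{align}
\Lambda_2&=3\psi(\zeta'-A'n)^2+2(\zeta'-A'n)(s'-\psi'n)+6A's\zeta'+2(A'^2+A'')ns+\Pi,\\
\Pi&=-\frac12KYn^2+\frac14s\varrho-\frac18\big(F_{RR}\varrho^2-6YF_{RT}\,\varrho n+9Y^2F_{TT}\,n^2\big).
\end{align}
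Thus $\Lambda_2-8A's\zeta'=({\cal C}^2-w^2)/(3\psi)+2A''ns+\Pi$. The field $\varrho$ is algebraic, with $\varrho=(s+3YF_{RT}n)/F_{RR}$. After eliminating it, the first group becomes $-\frac12e^{4A}[{\cal E}-2{\cal C}^2/(3\psi)]$, where
\begin{equation}\label{E}
{\cal E}=\frac{2}{3\psi}\big(s'-A's-\psi'n\big)^2+c\,n^2-2b\,ns-\frac{s^2}{4F_{RR}} .
\end{equation}

The second group contains the shift. With $B=e^{-2A}u$ we have
$N{\cal K}^\mu{}_\nu=(A'+\zeta'-\partial B\cdot\partial\zeta)\delta^\mu_\nu-\partial^\mu\partial_\nu B$, where indices are contracted with $\eta_{\mu\nu}$. The terms quadratic in $B$ form a divergence. The others are
\begin{equation}
-e^{4A}\Big\{\frac{\Box B}2\big[(4\zeta-n)(3\psi A'+\psi')+3\psi\zeta'+3A's+s'\big]
+(6\psi A'+2\psi')\,\partial B\cdot\partial\zeta+2A'\partial B\cdot\partial s\Big\}
\simeq-\frac12e^{2A}{\cal C}\,\Box u .
\end{equation}

The third group comes from ${\cal R}_4=-6e^{-2A-2\zeta}[\Box\zeta+(\partial\zeta)^2]$ and from the term $\partial\psi\cdot\partial\ln N$. For a mode of mass $m$ it equals $-\frac12m^2e^{2A}\Gamma$, with
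\begin{equation}
\Gamma(\zeta,n,s)=3\psi\zeta(\zeta+n)+3\zeta s+ns .
\end{equation}
Altogether,
\begin{equation}\label{L2}
-2{\cal L}_2\simeq e^{4A}\Big({\cal E}-\frac{2{\cal C}^2}{3\psi}\Big)+m^2e^{2A}\big(\Gamma+u\,{\cal C}\big).
\end{equation}
The equation for $u$ is ${\cal C}=0$, which is the $(\mu y)$ field equation. The term ${\cal C}^2$ therefore does not affect the equations of motion, and we drop it.

Solving ${\cal C}=0$ for $n$ would require division by $3\psi A'+\psi'$, which vanishes inside the brane. We avoid this singularity by keeping $u$ and introducing the perturbations of the longitudinal gauge,
\begin{equation}\label{long}
\bar\zeta=\zeta-A'u,\qquad \xi=-\phi'u,\qquad \sigma=s-\psi'u,\qquad \omega=n-u' .
\end{equation}
Expand $e^{2A}\Gamma(\bar\zeta,\omega,\sigma)$ in powers of $u$ and remove $u'$ by integration by parts. The linear term is $e^{2A}u\,{\cal C}$. The quadratic term is $e^{2A}u^2$ times the right-hand side of Eq.~\eqref{bga}. Hence
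\begin{equation}
e^{2A}\big[\Gamma(\zeta,n,s)+u\,{\cal C}\big]\simeq e^{2A}\big[\Gamma(\bar\zeta,\omega,\sigma)-K\xi^2\big].
\end{equation}
Moreover,
\begin{equation}
\Gamma(\bar\zeta,\omega,\sigma)=3\psi\Big(\bar\zeta+\frac\omega2+\frac{\sigma}{2\psi}\Big)^2
-\frac{3\psi}4\Big(\omega+\frac\sigma{3\psi}\Big)^2-\frac{2\sigma^2}{3\psi},
\end{equation}
and the equation for $\bar\zeta$ sets the first square to zero.

The scalar modes are therefore the stationary points of $E[f]-m^2\|f\|^2$, where $f=(\xi,\sigma,\omega)$ and
\begin{align}
E[f]&=\int dy\,e^{4A}{\cal E},\qquad s=\sigma-\frac{\psi'}{\phi'}\,\xi,\qquad n=\omega-\Big(\frac\xi{\phi'}\Big)',\label{Ef}\\
\|f\|^2&=\int dy\,e^{2A}\Big[K\xi^2+\frac{2\sigma^2}{3\psi}+\frac{3\psi}4\Big(\omega+\frac\sigma{3\psi}\Big)^2\Big].\label{norm}
\end{align}
All coefficients are smooth, and the norm is positive. For $\psi=K=1$ and $\sigma=0$ it is the usual norm of General Relativity \cite{George}. The mode equation reads
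\begin{equation}\label{mode}
{\cal H}f=m^2f ,
\end{equation}
where ${\cal H}$ is the real symmetric differential operator defined by $\langle g,{\cal H}f\rangle=E(g,f)$. Here $E(g,f)$ is the bilinear form of $E$, and the domain ${\cal D}$ consists of the smooth triples of compact support.

The triples $g_u=(\phi'u,\psi'u,u')$ have $s=n=0$ and are annihilated by ${\cal H}$. The constraint ${\cal C}=0$, being the equation for $u$, says that $f$ is orthogonal to all $g_u\in{\cal D}$. For $m^2\neq0$ this follows from Eq.~\eqref{mode}. By a massless scalar we mean a nonzero smooth solution of ${\cal H}f=0$ that has finite norm and obeys this constraint.

\subsection{Stability}

The key property of Eq.~\eqref{E} is that $n$ is unconstrained and appears without derivatives. Completing the square in $n$ gives
\begin{equation}\label{square}
{\cal E}=\Big(c+\frac{2\psi'^2}{3\psi}\Big)(n-n_*)^2+p\,(s'-as)^2+Ms^2 ,
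\end{equation}
where $n_*=[\,bs+p\psi'(s'-as)]/c$ and
\begin{equation}\label{paM}
p=\frac{2c}{3\psi c+2\psi'^2},\qquad a=A'+\frac{b\psi'}{c},\qquad M=-\frac1{4F_{RR}}-\frac{b^2}{c}.
\end{equation}
We are led to a functional of one field,
\begin{equation}\label{Q}
Q[s]=\int dy\,e^{4A}\big[p\,(s'-as)^2+Ms^2\big].
\end{equation}
With $s=t\exp\int_0^ya$ and $\Omega=\exp(4A+2\int_0^ya)$, its Euler--Lagrange equation is
\begin{equation}\label{jacobi}
(\Omega\,p\,t')'=\Omega Mt .
\end{equation}

Let ${\cal N}$ be the Morse index of $Q$, that is, the supremum of the dimensions of the spaces of smooth compactly supported functions on which $Q$ is negative definite. We recall two facts from Sturm theory \cite{Hartman}. First, ${\cal N}$ is the limit, as $y_0\to-\infty$, of the number of zeros in $y>y_0$ of a nontrivial solution of Eq.~\eqref{jacobi} with $t(y_0)=0$. Second, ${\cal N}=0$ if and only if Eq.~\eqref{jacobi} has a solution without zeros on the real line.

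\medskip
\noindent{\bf Theorem.} {\it Assume {\rm (i)--(iii)}.
\begin{itemize}
\item[\rm(a)] If ${\cal N}$ is finite, ${\cal H}$ is essentially self-adjoint, and its negative spectrum consists of exactly ${\cal N}$ eigenvalues, counted with multiplicity. Thus there are exactly ${\cal N}$ independent normalizable tachyons, and no normalizable mode has nonreal $m^2$. If ${\cal N}=\infty$, every self-adjoint extension of ${\cal H}$ has an infinite-dimensional negative spectral subspace.
\item[\rm(b)] The brane is stable if and only if Eq.~\eqref{jacobi} has a solution without zeros.
\item[\rm(c)] If $Q[s]\geq\int dy\,\rho\,s^2$ for some continuous function $\rho>0$ and all smooth $s$ of compact support, there is also no massless scalar.
\end{itemize}}

\noindent{\it Proof.} We first show that the index of $E$ on ${\cal D}$ is ${\cal N}$. By Eq.~\eqref{square}, $E[f]\geq Q[s]$. On a subspace where $E$ is negative definite, the linear map $f\mapsto s$ is therefore injective, and $Q$ is negative definite on its image. Conversely, the injective linear map $s\mapsto f=(0,s,n_*)$ gives $E[f]=Q[s]$. The two indices agree. If they are infinite, the last statement of (a) follows from the spectral theorem.

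Now let ${\cal N}$ be finite. Choose $e_1,\dots,e_{\cal N}\in{\cal D}$ with $E(e_i,e_j)=-\delta_{ij}$. For $f\in{\cal D}$, the triple $f_\perp=f+\sum_iE(e_i,f)e_i$ satisfies $E(e_i,f_\perp)=0$ for all $i$. Thus $E[f_\perp]\geq0$, since otherwise the index would exceed ${\cal N}$. It follows that
\begin{equation}\label{lower}
E[f]=E[f_\perp]-\sum_i\langle{\cal H}e_i,f\rangle^2\geq-C\|f\|^2,\qquad C=\sum_i\|{\cal H}e_i\|^2 .
\end{equation}

To control the behavior at infinity we adapt a classical cutoff argument \cite{Wien}. Let $f$ be a real smooth solution of Eq.~\eqref{mode} of finite norm. Let $\theta_j(y)=\theta(y/j)$, where $\theta$ is smooth, has compact support, obeys $0\le\theta\le1$, and equals one on $[-1,1]$. Since $s'-\psi'n=\sigma'-\psi'\omega-\psi''\xi/\phi'$, the density ${\cal E}$ contains only first derivatives of $f$. Its part quadratic in derivatives is $2\sigma'^2/(3\psi)+c\,\xi'^2/Y$. Subtracting $E(\theta_j^2f,f)=m^2\|\theta_jf\|^2$ from $E[\theta_jf]$ therefore gives
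\begin{equation}\label{cut}
E[\theta_jf]-m^2\|\theta_jf\|^2=\int dy\,e^{4A}\theta_j'^2\Big(\frac{2\sigma^2}{3\psi}+\frac cY\,\xi^2\Big).
\end{equation}
By (iii), the right-hand side is at most a constant times $\|f\|^2/j^2$. Hence
\begin{equation}\label{limit}
\lim_{j\to\infty}E[\theta_jf]=m^2\|f\|^2 .
\end{equation}

A symmetric operator bounded below by $-C$ is essentially self-adjoint if $-C-1$ is not an eigenvalue of its adjoint (Theorem X.26 of Ref.~\cite{RSimon}). Such an eigenvector may be taken real, and it is a weak solution of Eq.~\eqref{mode} of finite norm with $m^2=-C-1$. It is also smooth. Indeed, for $m^2<0$ the density of $E[f]-m^2\|f\|^2$ does not contain $\omega'$, and its part quadratic in $(\xi',\sigma',\omega)$ is positive definite. Eliminating $\omega$ then leaves a regular second-order system of ordinary differential equations for $(\xi,\sigma)$. Equations \eqref{lower} and \eqref{limit} now force $f=0$, so ${\cal H}$ is essentially self-adjoint.

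Every normalizable mode is an eigenvector of the adjoint of ${\cal H}$, hence of its self-adjoint closure, and so has real $m^2$. By the min-max principle \cite{RSimon}, the dimension of the negative spectral subspace is the index of $E$ on the core ${\cal D}$, which is ${\cal N}$. This proves (a). Part (b) follows, since the tensor and vector sectors are stable.

For (c), let $f$ be a massless scalar. Equation \eqref{limit} gives $E[\theta_jf]\to0$, and $\theta_jf=f$ for $|y|<j$. Equation \eqref{square} and the bound on $Q$ then give $s=0$ and $n=n_*=0$. Thus $f=g_u$ with $u=\xi/\phi'$. In terms of $X=\psi^{1/3}u$,
\begin{equation}
\|f\|^2=\int dy\,\big(w_1X'^2+w_0X^2\big),\qquad
w_1=\frac34\psi^{1/3}e^{2A},\qquad w_0=\psi^{-2/3}e^{2A}\Big(KY+\frac{2\psi'^2}{3\psi}\Big),
\end{equation}
and the constraint becomes $(w_1X')'=w_0X$. If $X$ is nontrivial, $w_1XX'$ is strictly increasing, because its derivative is $w_1X'^2+w_0X^2$. So $XX'$ is positive on a right half-line or negative on a left half-line. On that half-line $|w_1X'|$ grows outwards. Since $w_1$ is bounded, $\int dy\,(w_1X')^2/w_1$ diverges, which contradicts the finiteness of the norm. $\blacksquare$

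\medskip
Two tests follow that do not require solving any differential equation. Substituting Eq.~\eqref{bc} into Eq.~\eqref{paM}, we find $M=-\Theta/(4cF_{RR})$, with
\begin{equation}\label{Theta}
\Theta=KY+16A''^2F_{RR}+12A''YF_{RT}+\frac94Y^2F_{TT}.
\end{equation}

\noindent{\bf Corollary.} {\it Assume {\rm (i)--(iii)}. If $F_{RR}>0$, the brane is unstable. If $F_{RR}<0$ and $\Theta\geq0$ everywhere, it is stable. If $F_{RR}<0$ and $\Theta>0$ everywhere, it also has no massless scalar.}

\medskip
\noindent{\it Proof.} For $f=(0,e^A\theta_j,0)$, Eq.~\eqref{E} gives
\begin{equation}
E[f]=\int dy\,e^{6A}\Big(\frac{2\theta_j'^2}{3\psi}-\frac{\theta_j^2}{4F_{RR}}\Big).
\end{equation}
The first term is $O(1/j)$. If $F_{RR}>0$, the second stays below a negative constant, so ${\cal N}\geq1$. If $F_{RR}<0$, then $M$ has the sign of $\Theta$. Hence $\Theta\geq0$ gives ${\cal N}=0$, and $\Theta>0$ allows us to take $\rho=e^{4A}M$ in part (c). $\blacksquare$

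\medskip
In the more common notation $f({\cal R})=-F(-{\cal R})$, the unstable sign is $f''<0$. This is the sign of the Dolgov--Kawasaki instability \cite{DK}. In anti-de Sitter space, however, a scalar of negative squared mass is stable above the Breitenlohner--Freedman bound \cite{BF}, so the local argument does not settle the question. The corollary shows that the brane is unstable even when that bound is respected.

\section{Specific models}\label{sec:exe}

We measure lengths in units of the brane thickness, which amounts to $k=1$ in Ref.~\cite{BLM}, and write $S=\sech y$. In all the models below $\int dy\,\psi e^{2A}$ is finite, so the constant solution of Eq.~\eqref{tensor} is a localized graviton.

\subsection{A separable model}

Consider
\begin{equation}\label{modelA}
F=R+\beta R^2-\alpha T,\qquad A=q\ln S,
\end{equation}
with $q>0$, $\beta\neq0$ and $\alpha<4/5$. For $q=1$ this is the second model of Ref.~\cite{BLM}, which extends the $\alpha=0$ solutions of Ref.~\cite{BLMPS}. We have $K=1-3\alpha/4$, $c=KY$ and
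\begin{equation}
\psi=\psi_\infty+\psi_1S^2,\qquad \psi_\infty=1+40\beta q^2,\qquad \psi_1=-8\beta q(5q+2).
\end{equation}
Equation \eqref{bga} gives
\begin{equation}\label{KY}
KY=a_0S^2+\frac{q+6}2\,\psi_1S^4,\qquad a_0=\frac32q\psi_\infty+(q-2)\psi_1,
\end{equation}
and Eq.~\eqref{bgb} fixes the potential. Conditions (i)--(iii) hold when $Y>0$ and $\inf\psi>0$. We call such parameters admissible. They necessarily obey $a_0\geq0$. From Eq.~\eqref{Theta},
\begin{equation}
\Theta=KY+32\beta q^2S^4=a_0S^2-4\beta q\,(5q^2+24q+12)\,S^4 ,
\end{equation}
which is positive for $\beta<0$. Since $F_{RR}=2\beta$, the corollary decides every case:
\begin{quote}
{\it An admissible brane \eqref{modelA} is stable if and only if $\beta<0$. In that case it has no massless scalar.}
\end{quote}
The value $\beta=0$ gives General Relativity with a rescaled source, which is stable \cite{GKKS,Gu}.

For $q=1$ the admissible range is $-3/232\leq\beta<3/160$. Its lower end, at $\alpha=0$, is the solution of Ref.~\cite{LZZL}, and our result agrees with the numerical test of that point in Ref.~\cite{CGL}. According to Ref.~\cite{BLM}, the brane splits when $\beta$ exceeds
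\begin{equation}
\frac{3(8-7\alpha)}{16(125-116\alpha)} .
\end{equation}
This threshold is positive, so all of these split branes are unstable.

In fact they have infinitely many unstable directions. Take $f=(0,e^{-2A}r,0)$ and translate a fixed compactly supported profile $r$ towards $y=\infty$. Then
\begin{equation}
E[f]\to\frac2{3\psi_\infty}\int dy\,\Big[r'^2+\Big(\frac{3q^2}2-\frac3{16\beta}\Big)r^2\Big].
\end{equation}
For $0<\beta<1/(8q^2)$ this is negative if $r$ is wide enough, and distant translates with disjoint supports give ${\cal N}=\infty$. This is the range in which the scalaron violates the Breitenlohner--Freedman bound. It contains all admissible positive $\beta$ when $q=1$. For general $q$, Eq.~\eqref{KY} admits positive $\beta$ up to $3/[32(4q+1)]$. Thus the branes with $q=8$ and $1/512<\beta<1/352$ respect the bound and are still unstable.

Reference \cite{BLM} also gives a solution of $F=R+\beta R^2-\alpha T^2$, with $\alpha=0.02304$ and $\beta=0.00433$. Its quoted coefficients yield $\psi\approx1.17-0.24S^2$, $K\approx1.40-0.59S^2$ and $c/Y\approx1.40-0.74S^2$. Our assumptions hold and $F_{RR}>0$, so this brane is unstable too.

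\subsection{A nonseparable model with a threshold}

The sign of $F_{RR}$ does not always decide the matter. Take
\begin{equation}\label{modelB}
F=R-\kappa\Big(R+\frac43T\Big)^2,\qquad\kappa>0 .
\end{equation}
The trace of Einstein's equation is $R+4T/3=0$, so every solution of General Relativity also solves this theory. We choose the wall of Ref.~\cite{Gremm},
\begin{equation}
A=\ln S,\qquad Y=\frac32S^2,\qquad V=-3+\frac{15}4S^2 .
\end{equation}
Here $\psi=K=1$, and neither the background nor the tensor spectrum depends on $\kappa$. Equations \eqref{bc} and \eqref{paM} give
\begin{equation}
c=Y,\qquad b=-\frac{S^2}2,\qquad p=\frac23,\qquad a=A',\qquad M=\frac1{8\kappa}-\frac{S^2}6 .
\end{equation}
With $s=e^{-2A}r$, the functional \eqref{Q} becomes
\begin{equation}\label{PT}
Q=\frac23\int dy\,\big(r'^2+Ur^2\big),\qquad U=9+\frac3{16\kappa}-\frac{49}4S^2 .
\end{equation}
This is a P\"oschl--Teller potential with $\ell(\ell+1)=49/4$, so $\ell=(5\sqrt2-1)/2$. Its discrete levels are $9+3/(16\kappa)-(\ell-i)^2$, with $i=0,1,2,3$. Only the lowest can be negative, and it crosses zero at
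\begin{equation}
\kappa_c=\frac{3\,(3+2\sqrt2)}{20}\approx0.874 .
\end{equation}
By the theorem, the brane is stable for $\kappa\leq\kappa_c$ and has exactly one tachyon for $\kappa>\kappa_c$. For $\kappa<\kappa_c$ it has no massless scalar. The test $\Theta\geq0$ covers only $\kappa\leq3/4$, so it is sufficient but not necessary.

This model also gives an independent check of the quadratic action. The trace of the field equations of \eqref{action} is
\begin{equation}
\psi R-\frac52F-4\nabla^2\psi=2T-\frac32F_T(\partial\phi)^2 .
\end{equation}
For the function \eqref{modelB}, its linearization involves $s$ alone: $\nabla^2s=[R/4+Y/2+3/(16\kappa)]\,s$. With $s=e^{-2A}r$ this is $-r''+Ur=m^2e^{-2A}r$, with the same $U$ as in Eq.~\eqref{PT}.

\subsection{A stable nonseparable family}

Finally, we construct stable branes along which both $F_R$ and $F_T$ vary. For any $\epsilon>0$, let
\begin{equation}\label{modelC}
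F=R+\beta R^2+\Big(\frac8{15}+20\epsilon\Big)T-\epsilon RT,\qquad
\beta=-\frac{9\epsilon\lambda}{28},\qquad
\lambda=\frac{1+15\epsilon}{\frac{14}{15}+\frac{786}{35}\epsilon+\frac{843}7\epsilon^2}.
\end{equation}
Define $\psi_\infty=\lambda(14/15+4\epsilon)$ and $V_0=6\psi_\infty/5-3-60\beta$. The value of $\lambda$ is chosen so that $\psi_\infty=1+40\beta-5\epsilon V_0$. We take
\begin{equation}
A=\ln S,\qquad \phi=\sqrt\lambda\,\arcsin(\tanh y),\qquad
V=V_0+\frac{21}{10}\lambda\cos^2\frac{\phi}{\sqrt\lambda}.
\end{equation}
Then
\begin{equation}
Y=\lambda S^2,\quad R=20-28S^2,\quad T=5V_0+12\lambda S^2,\quad
\psi=\psi_\infty+6\epsilon\lambda S^2,\quad K=\frac75+21\epsilon S^2 .
\end{equation}
Both sides of Eq.~\eqref{bga} equal $7\lambda S^2/5+21\epsilon\lambda S^4$, and both sides of Eq.~\eqref{bgb} equal $V_0+6\lambda S^2/5-21\epsilon\lambda S^4$. This is therefore an exact solution.

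We have $F_{RR}=-9\epsilon\lambda/14<0$, $F_{RT}=-\epsilon$ and $F_{TT}=0$. Hence
\begin{equation}
c=Y\Big(K+\frac72\epsilon S^2\Big),\qquad
\Theta=\lambda S^2\Big(\frac75+\frac{159}7\epsilon S^2\Big)>0 .
\end{equation}
Conditions (i)--(iii) hold. For every $\epsilon>0$ the brane is stable in all sectors, localizes the graviton and has no massless scalar.

\section{Comments and conclusions}\label{sec:end}

We have extended the tensor stability result of Ref.~\cite{BLM} to a necessary and sufficient criterion for all linear perturbations, valid whether or not $F(R,T)$ is separable. Although two scalars propagate and mix with the metric, the zeros of the single equation \eqref{jacobi} count the tachyons exactly.

The criterion changes the physical assessment of the known solutions. The branes of $R+\beta R^2-\alpha T$ studied here are stable for negative $\beta$ and unstable for positive $\beta$, which includes the whole splitting regime found in Ref.~\cite{BLM}. The model \eqref{modelB} shows that two theories can share a background and a tensor spectrum while only one of them is stable.

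The derivation used only the dependence of the Lagrangian on $R$ and $(\partial\phi)^2$ at fixed $\phi$. It therefore applies to any Lagrangian $-\frac14{\cal F}(R,\phi,Y)$ with $Y=(\partial\phi)^2$, the class whose tensor sector was treated in Ref.~\cite{Cui}. One replaces $\psi$, $K$, $F_{RR}$, $\frac32F_{RT}$ and $\frac94F_{TT}$ by ${\cal F}_R$, $\frac12{\cal F}_Y$, ${\cal F}_{RR}$, ${\cal F}_{RY}$ and ${\cal F}_{YY}$, respectively.

Our results concern linear stability of flat branes. They do not cover backgrounds on which $\phi'$ vanishes at a finite point, such as the endpoint $\beta=3/160$ above. They also exclude zeros of $F_{RR}$. Among the latter cases the theories $R+H(T)$ were treated in Ref.~\cite{Gu}, while nonseparable theories linear in $R$ have an additional constraint and need a separate analysis.

\end{document}
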